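\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[The Haken number and attractors]{The Haken number and the realization of local attractors by homeomorphisms of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and S\'anchez-Gabites proved that a toroidal attractor of a homeomorphism of $\R^3$ has finite genus. We extend this result to arbitrary compacta and prove a converse. The genus is replaced by the Haken number, which counts disjoint nonparallel incompressible surfaces in the complement. An attractor $K$ of a locally defined homeomorphism has finite Haken number if and only if an iterate of the dynamics extends to a homeomorphism of a compact submanifold of $\Sph^3$. It follows that a toroidal set, an arbitrarily embedded solenoid, or a compactum with $\check H^1=0$ is an attractor for a homeomorphism of $\R^3$ exactly when it is a local attractor with finite Haken number. For general continua we identify the one remaining obstruction and show that it cannot be dispensed with.
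\end{abstract}

\maketitle

\section*{Introduction}

An \emph{attractor} for a homeomorphism is a compact invariant set that draws in, uniformly, all the points of one of its neighbourhoods. Only the germ of the homeomorphism along the set enters this definition. Nevertheless, the fact that the germ comes from a homeomorphism of the whole phase space limits the ways in which an attractor can be knotted.

The realizability problem asks which compacta $K\subseteq\R^3$ are attractors for some homeomorphism of $\R^3$. Obstructions have been found in the cohomology of $K$ \cite{Gu}, in the homology of its neighbourhoods \cite{SG} and in the fundamental group of its complement \cite{OS}. Barge and S\'anchez-Gabites \cite{BS1} considered \emph{toroidal} sets, the noncellular compacta with arbitrarily small solid torus neighbourhoods. They extended the genus of a knot to these sets and proved that it is finite for attractors. This rules out knotted solenoids and infinite connected sums of nontrivial knots. In \cite{BS2} and \cite{BS3} they solved the problem for knotted toroidal sets, which are attractors for homeomorphisms only when they are attractors for flows. The same conclusion is reached in \cite{BS3} for other compacta under an incompressibility assumption. The tool there is the Kneser--Haken finiteness theorem, and related arguments had been applied to Smale solenoids by Jiang, Ni and Wang \cite{JNW}.

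A knotted copy of the standard dyadic solenoid does carry an attracting dynamics on a neighbourhood, obtained by conjugating the usual one. We call such a set a \emph{local attractor}. What the genus obstructs in this example is the passage from local to global dynamics. The goal of this paper is to determine exactly when that passage is possible, without assuming that $K$ is toroidal.

For this purpose we use the \emph{Haken number} of $K$, the largest number of disjoint nonparallel closed incompressible surfaces in $\Sph^3-K$. It is infinite for toroidal sets of infinite genus. Our main result, Theorem \ref{thm:main}, says that \emph{a local attractor has finite Haken number if and only if an iterate of its dynamics extends to a homeomorphism of a compact $3$--manifold $P\subseteq\Sph^3$.} The substantial part is the construction of the extension.

The genus of $\partial P$ can be bounded in terms of the cohomology of $K$. We deduce that \emph{if $K$ is toroidal, or if $H^1(\Sph^3-K;\Z)=0$, then $K$ is an attractor for a homeomorphism of $\R^3$ if and only if it is a local attractor with finite Haken number.} The second class contains all arcs, balls, spheres and solenoids, however wildly embedded, and we show that its attractors are all unknotted. For toroidal sets with $\check H^1\neq0$ the Haken number may be replaced by the genus, so the obstruction of \cite{BS1} is the only one that separates local attractors from attractors.

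One would like the same equivalence for every continuum, but it is false. There is exactly one further obstruction to extending the dynamics, carried by the mapping class induced on $\partial P$. For knots it is an integer. We construct a local attractor of Haken number zero for which no choice of dynamics avoids it. We do not know whether a knot can have this property, and we do not attempt to characterize local attractors themselves.

The paper is organized as follows. Sections \ref{sec:haken} and \ref{sec:meridians} contain no dynamics. The first introduces the Haken number, and the second proves a finiteness result for the fillings of a $3$--manifold that make part of its boundary compressible. Section \ref{sec:orbit} studies the orbit space of a local attractor and Section \ref{sec:extension} proves the main theorem. Section \ref{sec:applications} applies it to the realizability problem, and Section \ref{sec:example} contains the counterexample.

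We assume familiarity with Haken manifolds, including the characteristic pair and its enclosing property \cite{Ja,JS} and Thurston's hyperbolization theorem. A compactum is a nonempty compact proper subset of $\Sph^3=\R^3\cup\{\infty\}$. Three-manifolds, and the surfaces in them, are orientable and may be disconnected. Submanifolds and embeddings of compact manifolds are tame, so piecewise linear methods apply to them \cite{Mo}. A surface is \emph{incompressible} if each of its components is $\pi_1$--injective. We write $I=[0,1]$, and coefficients are in $\Z$ unless indicated.

\section{The Haken number}\label{sec:haken}

\begin{definition}
For a $3$--manifold $U$, let $h(U)$ be the supremum of the cardinalities of the families of disjoint, pairwise nonparallel, closed, connected, incompressible surfaces of positive genus in the interior of $U$. The \emph{Haken number} of a compactum $K$ is $h(\Sph^3-K)$.
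\end{definition}

The Kneser--Haken theorem \cite[III.20]{Ja} says that $h(U)<\infty$ when $U$ is compact. We use it in the following form, in the spirit of \cite{BS3}.

\begin{lemma}\label{lem:exhaust}
If $U$ is exhausted by compact $3$--manifolds that belong to finitely many homeomorphism types, then $h(U)<\infty$.
\end{lemma}
\begin{proof}
A finite family of surfaces as in the definition lies in the interior of one of these manifolds, and it remains incompressible and nonparallel there.
\end{proof}

\begin{example}\label{ex:genus}
(1) If the components of $\Sph^3-K$ have locally free fundamental groups, the Haken number of $K$ is zero. This is so for a toroidal set of genus zero, whose complement is an increasing union of solid tori.

(2) A toroidal set $K$ of infinite genus has a nested neighbourhood basis of knotted solid tori $T_i$ whose cores have strictly increasing genera. Since $K$ is not cellular, for large $i$ no meridional disk of $T_i$ misses $K$. Hence the $\partial T_i$ are incompressible in $\Sph^3-K$. They are pairwise nonparallel, so the Haken number of $K$ is infinite.
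\end{example}

A \emph{manifold neighbourhood} of $K$ is a neighbourhood that is a compact $3$--manifold.

\begin{definition}
A compactum $K$ \emph{spans} a manifold neighbourhood $P$ if $K$ has arbitrarily small manifold neighbourhoods $N$ such that $P$ is obtained from $N$ by attaching $2$--handles and then a collar.
\end{definition}

Dually, $P-\inte N$ is obtained from $\partial P\times I$ by attaching $1$--handles. Notice that $H^1(P)\to H^1(N)$ is injective.

For a compact surface $F$, let $\chi_-(F)$ be the sum of $-\chi$ over its components of negative Euler characteristic. The \emph{complexity} of $F$ is
\[
c(F):=\bigl(\chi_-(F),\ \text{number of components of $F$ with }\chi=0\bigr),
\]
ordered lexicographically. Complexities are well ordered, and surgery along an essential simple closed curve always lowers the complexity.

The next lemma is a form of a handle trading argument of McMillan \cite{Mc}.

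\begin{lemma}\label{lem:handles}
Let $K$ be a compactum.
\begin{itemize}
\item[(i)] Let $N''$ be obtained by attaching $2$--handles to a manifold neighbourhood $N^+$ of $K$, and let $N^*\subseteq\inte N''$ be a manifold neighbourhood of $K$. After an isotopy supported arbitrarily near the handles, $N^*$ is obtained from $N^*\cap N^+$ by attaching $2$--handles.
\item[(ii)] Let $V$ be open and let $N\subseteq V$ be a manifold neighbourhood of $K$ whose boundary is compressible in $V-K$. Then $K$ has manifold neighbourhoods $N^+\subseteq N$ and $N''\subseteq V$ such that $N''$ is obtained from $N^+$ by attaching $2$--handles, $\partial N''$ is incompressible in $V-K$, and $c(\partial N'')<c(\partial N)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Make $\partial N^*$ transverse to the cocores of the handles. Thin tubes around the cocores meet $N^*$ in finitely many slices $\mathbb D^2\times[s,t]$. Expand the tubes until they fill the handles.

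(ii) Start with $N^+=N''=N$ and compress $\partial N''$ in $V-K$ as long as possible. The process ends because the complexity decreases. An outward compression adds a $2$--handle to $N''$, and its attaching curve can be slid off the earlier handles. An inward compression replaces $N''$ with a smaller manifold neighbourhood of $K$, to which we apply (i).
\end{proof}

\section{Short meridians}\label{sec:meridians}

Fix a nonempty compact surface $\Sigma$ with no disk or sphere components.

\begin{definition}
A \emph{marked manifold} is a compact $3$--manifold $X$ together with an embedding of $\Sigma$ in $\partial X$. Its \emph{free boundary} $R=R(X)$ is the closure of $\partial X-\Sigma$. We write $X\leq X'$ if there is an embedding $X\to X'$ that respects the markings.
\end{definition}

When $X\leq X'$ we always push the free boundary inwards, so that $X\cap\partial X'=\Sigma$. Up to homeomorphisms that respect the markings there are only countably many marked manifolds.

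The purpose of this section is to prove the following result.

\begin{proposition}\label{prop:short}
Let $X$ be an irreducible marked manifold, each of whose components meets $\Sigma$ and embeds in $\Sph^3$. Suppose that $\Sigma$ and $R$ are incompressible in $X$ and that:
\begin{itemize}
\item[(a)] $X$ contains no connected $I$--bundle with $\chi<0$ whose horizontal boundary is an incompressible subsurface of $\partial X-\partial\Sigma$ that meets $R$.
\item[(b)] No incompressible annulus in $X$ joins a torus component of $R$ to another component of $\partial X-\partial\Sigma$.
\end{itemize}
Then there are a finite set $\mathcal B$ of essential simple closed curves in $R$, and a finite family $\mathcal A$ of disjoint simple closed curves in the components of $R$ with $\chi<0$, with the following property. If a $3$--manifold $H$ is glued to $X$ along $R$ and $\Sigma$ is compressible in $X\cup H$, then the image of some curve of $\mathcal B$ under some product of Dehn twists along $\mathcal A$ bounds a disk in $H$.
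\end{proposition}

The idea of finding a short meridian by averaging over the boundary of a planar surface appears in the work of Lackenby \cite{La}, of Jaco, Rubinstein and Sedgwick \cite{JRS}, and of Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW}. We need a version that allows essential annuli in $X$ and arbitrary fillings $H$.

We begin with an estimate. Let $S$ be a closed incompressible surface of positive genus in a connected $3$--manifold $D$. For a loop $\gamma$ in $D$, denote by $\ell_S(\gamma)$ its translation length on the tree dual to the lifts of $S$ to the universal cover. We use two standard facts.

First, $\ell_S(\gamma)$ is at most the number of transverse intersections between any loop homotopic to $\gamma$ and any map homotopic to the inclusion of $S$. Indeed, in the cover of $D$ associated with $\langle\gamma\rangle$, the closed lift of $\gamma$ has odd intersection number with $\ell_S(\gamma)$ components of the preimage of $S$.

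Second, suppose that a subgroup of $\pi_1(D)$ has a central element with $\ell_S>0$. Then the subgroup acts by translations on the axis of that element, so $\ell_S$ restricts to the absolute value of a homomorphism to $\Z$. In particular $\ell_S$ has this form on every Abelian subgroup.

\begin{lemma}\label{lem:length}
Let $D$ be a connected Haken manifold whose boundary, possibly empty, consists of tori, and whose fundamental group is not virtually solvable. Let $\gamma$ be a loop in a hyperbolic piece or in a torus of the JSJ decomposition of $D$. There is a constant $C$ such that $\ell_S(\gamma)\leq C|\chi(S)|$ for every $S$ as above.
\end{lemma}
\begin{proof}
Isotope $S$ so that it meets the JSJ tori minimally. For each piece $E$, the surface $S\cap E$ is incompressible and $|\chi(S\cap E)|\leq|\chi(S)|$.

Suppose that $\gamma$ lies in a hyperbolic piece $E$. Give $\inte E$ its complete metric and fix a smooth tube $\Sph^1\times\mathbb D^2\subseteq\inte E$ whose core is homotopic to $\gamma$. The components of $S\cap E$ with $\chi=0$ are boundary parallel and can be pushed off the tube. The interior of any other component has a triangulation with one ordinary vertex, ideal vertices at the ends, and $2-2\chi\leq4|\chi|$ triangles. Straighten these triangles, cutting off the homotopy deep in the cusps. We obtain a map of $S$ whose area over the tube is at most $4\pi|\chi(S)|$. By the area formula for the projection onto $\mathbb D^2$, some circle $\Sph^1\times\{z\}$ meets this map transversely in at most $C|\chi(S)|$ points, where $C$ depends only on the tube.

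There remains a torus with Seifert pieces on both sides. Each such piece $E$ has a hyperbolic base orbifold $\mathcal O$ or is the twisted $I$--bundle over the Klein bottle. In the first case $S\cap E$ is vertical or horizontal, so the regular fibre $\xi$ has $\ell_S(\xi)\leq|\chi(S)|/|\chi(\mathcal O)|$. In the second case $S\cap E$ is vertical for one of the two fibrations of $E$, whose fibre then has $\ell_S=0$. Fibres coming from the two sides are independent in the homology of the torus. Since $\ell_S$ is the absolute value of a homomorphism there, the bound for $\gamma$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
All the curves and constants chosen below depend only on $X$. Suppose that $\Sigma$ compresses in $X\cup H$. Call a simple closed curve a \emph{meridian} if it is essential in $R$ and nullhomotopic in $H$. By Dehn's lemma a meridian bounds a disk in $H$. Call a curve \emph{exceptional} if it is essential in $\Sigma$, or if it lies in $R$ and is not nullhomotopic in $H$.
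\smallskip

{\it Claim 1.} There is a connected, properly embedded planar surface $\Pi\subseteq X$ bounded by one exceptional curve and $n\geq1$ meridians, which is incompressible and has no boundary compression along $\Sigma$ or $R$.

{\it Proof of claim.} Take a compressing disk $\Delta$ for $\Sigma$ transverse to $R$. Among $\partial\Delta$ and the circles of $\Delta\cap R$, let $\alpha$ be an exceptional curve that is innermost in $\Delta$. The other boundary curves of the piece of $\Delta-R$ just inside $\alpha$ are nullhomotopic in $H$, so this piece lies in $X$. Cap off its boundary curves that are inessential in $R$. This gives a planar surface bounded by one exceptional curve and some meridians. Choose such a surface $\Pi$ with the least number $n$ of meridians, and denote its exceptional curve again by $\alpha$. We have $n\geq1$ because $\Sigma$ and $R$ are incompressible.

A compression of $\Pi$ would lower $n$. So would a boundary compression along an essential arc of $\Pi$, after capping off inessential curves, as the following cases show.
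\begin{itemize}
\item If the arc joins two different curves, their band sum is exceptional when one of them is $\alpha$, and is nullhomotopic in $H$ otherwise.
\item If it joins $\alpha$ to itself, both resulting surfaces have fewer of the old meridians, and at least one of the two new curves is exceptional.
\item If it joins a meridian to itself, the two new curves are homotopic in $H$ up to orientation. If they are nullhomotopic, keep the surface that contains $\alpha$. If not, keep the other one.
\end{itemize}
This proves the claim.
\smallskip

Put the cores of the annular components of $R$ in $\mathcal B$. If the component of $X$ containing $\Pi$ has a virtually solvable group, it is a solid torus or a thickened torus \cite{EM}. Its free boundary then consists of annuli, by incompressibility and (b), and we are done. So we may assume that $X$ is connected and $\pi_1(X)$ is not virtually solvable.

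Let $F$ be $\partial X$ minus a thin open neighbourhood of $\partial\Sigma$, and let $D$ be the double of $X$ along $F$. Lemma \ref{lem:length} applies to $D$. The double $S\subseteq D$ of $\Pi$ is a closed surface with $|\chi(S)|=2(n-1)$. We write $i(\cdot,\cdot)$ for the geometric intersection number in $R$.
\smallskip

{\it Claim 2.} $S$ is incompressible, and $i(\gamma,\partial\Pi)\leq\ell_S(\gamma)$ for every essential curve $\gamma\subseteq R$.

{\it Proof of claim.} Suppose that $S$ has a compressing disk. Arrange that its boundary meets $\partial\Pi$ minimally and that it meets $F$ only in arcs. Then the disk itself, or an outermost subdisk, compresses or boundary compresses $\Pi$ or its mirror image. This contradicts Claim 1.

Put $\gamma$ in minimal position with $\partial\Pi$. It suffices to see that a lift of $\gamma$ to the universal cover of $D$ meets each lift of $S$ at most once. Otherwise some subpath $\sigma$ of $\gamma$, with ends on $\partial\Pi$, is homotopic in $D$ to a path in $S$, relative to its ends. Folding $D$ onto $X$, we see that $\sigma$ is homotopic in $X$ to a path $\delta\subseteq\Pi$. The double of $\delta$ is nullhomotopic in $D$, hence in $S$. So $\delta$ is homotopic in $\Pi$ to a path in $\partial\Pi$. As $R$ is incompressible, $\sigma$ is homotopic to this path in $R$, contrary to minimal position. This proves the claim.
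\smallskip

Arrange that $F$ meets the JSJ tori of $D$ minimally and is vertical or horizontal in each Seifert piece. We now choose a finite set $\mathcal G$ of test curves in $R$.

Consider first the components of $R$ with $\chi<0$, and let $\mathcal A$ be their intersection with the JSJ tori. A horizontal surface cuts a Seifert piece into $I$--bundles. Hence, by (a), every component of $R-\mathcal A$ with $\chi<0$ lies in a hyperbolic piece. Complete $\mathcal A$ to a pants decomposition, ignoring peripheral and repeated curves. Put in $\mathcal G$ the pants curves and, for each new pants curve, a curve that meets it essentially and misses the others. Lemma \ref{lem:length} applies to all these curves.

Now let $T$ be a torus component of $R$. Put in $\mathcal G$ two curves forming a basis of $H_1(T)$. The torus lies in a single piece $E$, and if $E$ is hyperbolic Lemma \ref{lem:length} applies to both curves.

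If $E$ is Seifert then $F\cap E$ is vertical, and we put the fibre $\xi\subseteq T$ in $\mathcal B$. Let $E_0\subseteq X$ be the closure of the component of $E-F$ adjacent to $T$. By (b), $E_0$ meets $F$ only in $T$. Thus $\partial E_0-T$ consists of JSJ tori, and there is at least one because $X$ meets $\Sigma$. The base of $E_0$ is orientable, since $\Sph^3$ contains no Klein bottle. So $\xi$ is central in $\pi_1(E_0)$, and every curve in $T$ is rationally homologous in $E_0$ to a combination of curves in $\partial E_0-T$. If $\ell_S(\xi)>0$, then $\ell_S$ is the absolute value of a homomorphism on $\pi_1(E_0)$, and Lemma \ref{lem:length} again bounds $\ell_S$ on our two curves by a fixed multiple of $|\chi(S)|$. If $\ell_S(\xi)=0$, Claim 2 shows that every curve of $\partial\Pi\cap T$ is isotopic to $\xi$.

Suppose that no meridian in $\partial\Pi$ is isotopic to a curve already placed in $\mathcal B$. Then the bound on $\ell_S$ holds for every test curve in a component of $R$ that contains one of these meridians $\beta_1,\ldots,\beta_n$. By Claim 2,
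\[
\sum_{j=1}^n\sum_{\gamma\in\mathcal G}i(\gamma,\beta_j)\leq C|\chi(S)|=2C(n-1)
\]
for a constant $C$ that depends only on $X$. Hence some $\beta_j$ has total intersection number at most $2C$ with $\mathcal G$. Dehn--Thurston coordinates show that only finitely many curves satisfy this bound, up to isotopy and Dehn twists along $\mathcal A$. We add representatives of them to $\mathcal B$.
\end{proof}

\section{The orbit space of a local attractor}\label{sec:orbit}

\begin{definition}
Let $f$ be a continuous injective map from an open neighbourhood of a compactum $K$ into $\Sph^3$, with $f(K)=K$. We call $K$ a \emph{local attractor} for $f$ if it has a compact neighbourhood whose forward iterates are all defined and eventually lie in any given neighbourhood of $K$. We say that $f$ \emph{extends} to a neighbourhood $P$ of $K$ if some homeomorphism of $P$ onto itself agrees with $f$ near $K$.
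\end{definition}

A \emph{trap} for $K$ is a compact $3$--manifold $N\subseteq\Sph^3$ with an embedding $f:N\to\inte N$ such that $\bigcap_{i\geq0}f^i(N)=K$. Any small manifold neighbourhood of a local attractor is a trap for some iterate of the dynamics. Conversely, every trap exhibits $K$ as a local attractor.

Fix a trap $(N,f)$ for $K$. The set $N-K$ is the union of the blocks $f^i(N-\inte f(N))$ with $i\geq0$. Adding formally the blocks with $i<0$ gives an open $3$--manifold $Y\supseteq N-K$ on which $f$ acts as a translation. Every compact subset of $Y$ is carried into $N-K$ by an iterate of $f$. The \emph{orbit space} $Q:=Y/f$ is closed, and the covering $Y\to Q$ defines a class $\phi\in H^1(Q)$.

No component of $Y$ is compact, because $N-K$ contains no closed $3$--manifold. So $\phi$ is nonzero on every component of $Q$, and $Y$ has finitely many components, each with two ends. Replacing $f$ with an iterate, we assume that it preserves each of them and its orientation.

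A sphere in $Y$ separates its component, and any compact region that it bounds is a ball, since the same is true in $\Sph^3$. If it bounds no compact region, it separates the two ends and cobounds a copy of $\Sph^2\times I$ with a distant translate. After passing to a further iterate, every component of $Q$ is therefore irreducible or $\Sph^2\times\Sph^1$.

Call a submanifold of $Q$ \emph{fibred} if the restriction of $\phi$ to it is represented by a fibration over the circle. Take a maximal family of disjoint, nonparallel, incompressible tori in $Q$ on each of which $\phi\neq0$. Remove an open product neighbourhood of the family, and let $J$ be the union of the remaining components that are not fibred. Then $J$ is irreducible and:
\begin{itemize}
\item[(J1)] Every incompressible torus in $J$ on which $\phi\neq0$ is boundary parallel.
\end{itemize}

Represent $\phi$ by a map $\theta:Q\to\R/\Z$ that is transverse to $0$ and is a fibration on $Q-\inte J$. Set $\Sigma:=J\cap\theta^{-1}(0)$. Homotope $\theta|_J$, relative to $\partial J$, so that $c(\Sigma)$ is minimal and $\Sigma$ contains no spheres. Then $\Sigma$ is incompressible, has no disk components, and satisfies:
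\begin{itemize}
\item[(J2)] In $J$ cut along $\Sigma$ there is no product $\Omega\times I$, with $\Omega$ connected and $\pi_1(\Omega)$ noncyclic, whose two ends are incompressible subsurfaces of the same side of $\Sigma$.
\end{itemize}
Indeed, a homotopy of $\theta$ would replace the two ends by $\partial\Omega\times I$ and lower the complexity.

Lift $\theta$ to a function $Y\to\R$ with $\theta\circ f=\theta+1$ and $\{\theta\geq0\}\subseteq N-K$. Let $\widetilde J\subseteq Y$ be the preimage of $J$, and write
\[
\Sigma_i:=\widetilde J\cap\{\theta=i\},\qquad W_{[i,j]}:=\widetilde J\cap\{i\leq\theta\leq j\},\qquad W:=W_{[0,1]}.
\]
The boundary of $W$ consists of $\Sigma_0$, $\Sigma_1$ and the annuli $\partial\Sigma\times I$. For $i\geq0$, the sets $N_i:=K\cup\{\theta\geq i\}$ are traps for $K$, and $f(N_i)=N_{i+1}$.

For the rest of this section suppose that $J\neq\emptyset$. The following lemma says that almost nothing can be homotoped through a long stretch of $\widetilde J$. The first half of its proof follows an argument familiar from \cite{CL} and \cite{BCSZ}.

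\begin{lemma}\label{lem:long}
There is an integer $L\geq1$ with the following property. Let $Z=Z^-\cup W_{[0,L]}\cup Z^+$, where $Z^-$ and $Z^+$ are $3$--manifolds glued along $\Sigma_0$ and $\Sigma_L$ respectively, and both surfaces are incompressible in $Z$. Let $\Gamma$ be a nontrivial subgroup of the fundamental group of a component of $Z$ that is conjugate both into a component of $Z^-$ and into a component of $Z^+$. Then $\Gamma$ is cyclic, and some nontrivial element of $\Gamma$ is freely homotopic into $\partial\Sigma_0$.
\end{lemma}
\begin{proof}
For $n\geq1$, the characteristic pair of $(W_{[-n,0]},\Sigma_{-n}\cup\Sigma_0)$ provides an incompressible subsurface $\Omega_n\subseteq\Sigma_0$ and a finite set $\mathcal C_n$ of essential curves in $\Sigma_0$ such that:
\begin{itemize}
\item The components of $\Omega_n$ have noncyclic groups, and $\Omega_n$ is one end of an embedded product whose other end lies in $\Sigma_{-n}$. Any incompressible subsurface with these properties can be isotoped into $\Omega_n$.
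\item An essential loop in $\Sigma_0$ that is homotopic in $W_{[-n,0]}$ into $\Sigma_{-n}$ is homotopic in $\Sigma_0$ into $\Omega_n$ or to a power of a curve of $\mathcal C_n$.
\end{itemize}

{\it Claim 1.} $\Omega_n$ is empty for large $n$.

{\it Proof of claim.} Isotope $\Omega_n\times I$ so that it meets the intermediate surfaces $\Sigma_i$ in horizontal copies of $\Omega_n$. By (J2) it meets each level in exactly one copy. Thus $\Omega_{n+1}$ can be isotoped into $\Omega_n$. Such a descending sequence of subsurfaces stabilizes up to isotopy, say at $\Omega$.

For large $n$, the copy of $\Omega_{n+1}$ at level $-1$ can be isotoped into $f^{-1}(\Omega_n)$ and is homeomorphic to it, so the two are isotopic. Hence a product in $W_{[-1,0]}$ joins $\Omega$ to $f^{-1}(\Omega)$. It projects onto a fibred submanifold of $J$. The boundary tori of this submanifold are incompressible and carry $\phi\neq0$, so they are boundary parallel by (J1). A component with nonempty boundary has a non-Abelian group and cannot lie in a collar of $\partial J$. If $\Omega\neq\emptyset$, some component of $J$ is therefore fibred, a contradiction. This proves the claim.
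\smallskip

Fix such an $n$ and put $\mathcal C:=\mathcal C_n$. Call $a\in\mathcal C$ \emph{recurrent} if a nonzero power of $a$ is homotopic in $\widetilde J$ to a power of $f^k(a)$ for some $k\neq0$.
\smallskip

{\it Claim 2.} A recurrent curve has a nonzero power that is homotopic in $\widetilde J$ into $\partial\widetilde J$.

{\it Proof of claim.} In $\pi_1(J)$ we have $xa^px^{-1}=a^q$ with $p,q\neq0$ and $\phi(x)\neq0$. In the group of a Haken manifold this forces $|p|=|q|$ \cite[VI.2.1]{JS}. So $a^p$ and $x^2$ generate a copy of $\Z^2$ on which $\phi\neq0$. By the enclosing property it is conjugate into $\partial J$, and then we are done, or into a Seifert piece $E$ of $J$.

If $\phi$ were nonzero on the fibre of $E$, then $E$ would be fibred and, by (J1), a whole component of $J$. So $\phi|_E$ comes from a nonzero class on the base surface. Choose a two-sided simple closed curve in the base on which this class is nonzero. The vertical torus over it is incompressible, hence parallel to $\partial J$ by (J1). Thus the fibre is homotopic into $\partial J$, and $E$ has nonempty boundary. The group of the base orbifold is then virtually free, so our $\Z^2$ contains a nonzero power of the fibre. This power and $a^p$ both lie in the cyclic group $\Z^2\cap\ker\phi$. Hence a nonzero power of $a$ is homotopic into $\partial J$, and the homotopy lifts to $\widetilde J$. This proves the claim.
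\smallskip

Choose $d$ so that the finitely many homotopies of Claim 2 lie in $W_{[-d,d]}$, and set $L:=n+2d+|\mathcal C|$.

The group $\Gamma$ fixes a path in the Bass--Serre tree of the decomposition of $Z$, from a vertex of type $Z^-$ to one of type $Z^+$. After conjugation it is therefore carried by $\Sigma_L$, and its elements are homotopic in $W_{[0,L]}$ into $\Sigma_0$. Let $\gamma$ be a nontrivial element. Make such a homotopy transverse to the $\Sigma_i$ and remove the inessential circles of intersection. For $n\leq i\leq L$, the homotopy contains a subannulus that crosses $W_{[i-n,i]}$ from top to bottom. So $\gamma$ is homotopic in $W_{[0,L]}$ to a power of $f^i(a_i)$ for some $a_i\in\mathcal C$. For $i=L$ this homotopy can be taken in $\Sigma_L$.

A subgroup of a surface group whose elements are all conjugate to powers of finitely many elements is cyclic. Thus $\Gamma$ is cyclic. Moreover, two of the $a_i$ with $n+d\leq i\leq L-d$ coincide, so one of them is recurrent. By Claim 2, a nonzero power of $\gamma$ is homotopic in $W_{[0,L]}$ into $\partial\widetilde J$, and hence into $\partial\Sigma_0$.
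\end{proof}

Now let $A\subseteq\Sph^3$ be a compact $3$--manifold that contains $N$ in its interior. The main case is $A=\Sph^3$. For $n\geq0$ define
\[
M_n:=(A-\inte N_0)\cup W_{[0,n]},
\]
and mark it by $\Sigma_n$, using $f^n$.

\begin{proposition}\label{prop:persist}
If $h(A-K)<\infty$, then $\Sigma_n$ is compressible in $M_n$ for every $n\geq0$.
\end{proposition}

We use the following theorem of B.~Freedman and M.~Freedman \cite[Theorem 1]{FF}, who applied it in a similar way to cyclic covers of knot complements. Given a compact $3$--manifold and a number $b$, there is a bound on the size of a family of disjoint, pairwise nonparallel, connected, properly embedded incompressible surfaces with $-b\leq\chi<0$.

\begin{proof}
We show first that $\widetilde J$ contains a closed incompressible surface $G$ of positive genus. Suppose not. Then every component of $\Sigma$ has nonempty boundary, and every component of $W_{[0,m]}$ is a handlebody. Each of these components contains one of the incompressible annuli $\partial\Sigma\times[0,m]$. So their number is bounded and none is a ball. Also $\chi(W_{[0,m]})=\chi(\Sigma)$. Hence the $W_{[0,m]}$ belong to finitely many homeomorphism types.

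If $\Sigma$ has a component with $\chi<0$, consider its translates at levels spaced $L+2$ apart. By Lemma \ref{lem:long} they are pairwise nonparallel in $W_{[0,m]}$. For large $m$ this contradicts the theorem just quoted. Otherwise all the handlebodies are solid tori, so the components of $\widetilde J$ have Abelian groups and those of $J$ have solvable groups. Having nonempty incompressible boundary, the latter are $I$--bundles over the torus or the Klein bottle \cite{EM}. These are fibred, which is again a contradiction. So $G$ exists.

Now suppose that $\Sigma_n$ is incompressible in $M_n$. By van Kampen's theorem, $\widetilde J\cap\{\theta\geq n\}$ is $\pi_1$--injective in $M_\infty:=\bigcup_iM_i$. Since $\theta$ is a fibration outside $J$, the space $M_\infty$ is a deformation retract of $A-K$. Thus the distant forward translates of $G$ are incompressible in $A-K$. By Lemma \ref{lem:long}, two of them that are sufficiently far apart are not homotopic in $M_\infty$. Therefore $h(A-K)=\infty$.
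\end{proof}

\section{The extension theorem}\label{sec:extension}

\begin{theorem}\label{thm:main}
Let a compactum $K\subseteq\Sph^3$ be a local attractor for $f$. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ has finite Haken number.
\item[(ii)] Some iterate of $f$ extends to a manifold neighbourhood $P\subseteq\Sph^3$ of $K$, where $P=\Sph^3$ is allowed.
\item[(iii)] Some iterate of $f$ extends to a manifold neighbourhood $P\subseteq\Sph^3$ that is spanned by $K$.
\end{itemize}
In particular, every attractor for a homeomorphism of $\R^3$ has finite Haken number.
\end{theorem}

The proof enlarges the domain of the dynamics step by step, each time lowering the complexity of the boundary of the trap. The next proposition supplies the piece to be added.

Keep the notation of Section \ref{sec:orbit}, with $J\neq\emptyset$. For a marked manifold $X$, let $WX$ be the result of gluing $W$ to $X$ along $\Sigma_0$, marked by $\Sigma_1$. Then $R(WX)$ is homeomorphic to $R(X)$, the relation $X\leq X'$ implies $WX\leq WX'$, and $M_n=W^nM_0$.

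Call $X$ \emph{persistent} if $X\leq M_n$ for some $n$ and $\Sigma$ is compressible in $W^jX$ for every $j\geq0$. Proposition \ref{prop:persist} says that $M_0$ is persistent when $h(A-K)<\infty$.

\begin{proposition}\label{prop:self}
If $M_0$ is persistent, there are a persistent $X$ and an integer $k\geq1$ such that $X\leq W^kX$.
\end{proposition}

We deduce this from a compactness property. The deduction resembles the finiteness step in Sela's construction of Makanin--Razborov diagrams \cite{Se}.

\begin{lemma}\label{lem:compact}
For every sequence $(X_m)$ of persistent manifolds there are a persistent $X$ and an integer $k\geq0$ such that $X\leq W^kX_m$ for infinitely many $m$.
\end{lemma}
\begin{proof}
Call a marked manifold $X$ a \emph{common part} if, for some $k$, we have $X\leq W^kX_m$ for infinitely many $m$. For instance, $\Sigma\times I$ is one. If $X$ is a common part, so are $WX$ and every $X'\leq X$. Choose a common part $X$ with $c(R(X))$ minimal. We prove by contradiction that it is persistent.

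If it is not, then after replacing $X$ with some $W^jX$ we may assume that $\Sigma$ is incompressible in $X$. Cutting along finitely many spheres does not alter the complexity. So, by the prime decomposition theorem, we may also assume that $X$ becomes irreducible when its boundary spheres are capped off with balls.

Let $X'$ be the union of the components of $W^LX$ that meet the marking. It is again a common part of minimal complexity. Let $\widehat X$ be $X'$ with its boundary spheres capped off, and put $R:=R(\widehat X)$. Then $\widehat X$ is irreducible, $\Sigma$ is incompressible in it, and its components embed in $\Sph^3$.

We check the other hypotheses of Proposition \ref{prop:short}. The capping balls can be isotoped off the disks, annuli and $I$--bundles that appear below.

The surface $R$ is incompressible, since otherwise cutting $X'$ along a disk would lower the complexity.

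Consider an $I$--bundle as in (a). If its horizontal boundary lies entirely in $R$, removing the bundle from $X'$ lowers $\chi_-(R)$. Otherwise it is a product joining $R$ to $\Sigma$. This contradicts Lemma \ref{lem:long}, applied with $Z^-=X$ and with $Z^+$ a collar. So (a) holds.

Let $T$ be a torus component of $R$. Cutting $X'$ along an annulus that joins $T$ to another component of $R$ produces a free boundary homeomorphic to $R(X')-T$. By minimality there is no such annulus. Suppose that an incompressible annulus joins $T$ to $\Sigma$. By Lemma \ref{lem:long}, an essential loop in $T$ is then homotopic into $\partial\Sigma=\partial R$. The enclosing property for $(\widehat X,R)$ gives an embedded annulus from $T$ to a component of $R$ with nonempty boundary, which we have just excluded. So (b) holds.

Let $\mathcal A$ and $\mathcal B$ be given by Proposition \ref{prop:short}. For a fixed $k$ and infinitely many $m$ we can write $W^kX_m=X'\cup H_m$, glued along the free boundary of $X'$. The surface $\Sigma$ compresses in this manifold, and a compressing disk can be surgered off the spheres of $R(X')$. Hence $\Sigma$ compresses in $\widehat X\cup_RH_m$. After passing to a subsequence, there are a single curve $\beta\in\mathcal B$ and products $\tau_m$ of Dehn twists along $\mathcal A$ such that $\tau_m(\beta)$ bounds a disk in $H_m$.

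If $\beta$ lies in a torus or an annulus of $R$, then $\tau_m(\beta)=\beta$. Attaching a $2$--handle to $X'$ along $\beta$ gives a common part of smaller complexity, a contradiction.

Suppose that $\beta$ lies in a component with $\chi<0$. Push the curves of $\mathcal A$ slightly into $X'$ and drill them out, obtaining $X''\leq X'$. An annulus joins each curve of $\mathcal A$ to one of the new boundary tori. Twisting along these annuli extends $\tau_m$ to a homeomorphism of $X''$ that fixes $\Sigma$ pointwise. Thus the marked manifold obtained from $X''$ by attaching a $2$--handle along $\tau_m(\beta)$ does not depend on $m$, and it is a common part. Its free boundary may have more tori than $R$, but it has smaller $\chi_-$. This again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:self}]
Enumerate the persistent manifolds as $E_1,E_2,\ldots$ We claim that there is an $r$ such that every persistent $X$ satisfies $E_i\leq W^kX$ for some $i\leq r$ and some $k\geq0$. Otherwise, for each $m$ there is a persistent $X_m$ such that $E_i\leq W^kX_m$ fails for all $i\leq m$ and all $k$. This sequence contradicts Lemma \ref{lem:compact}.

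Apply the claim to the persistent manifolds $WE_i$. For each $i\leq r$ we obtain $i'\leq r$ and $k_i\geq1$ with $E_{i'}\leq W^{k_i}E_i$. The map $i\mapsto i'$ has a periodic point $i$. Composing the embeddings around its cycle gives $E_i\leq W^kE_i$ with $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (ii).

(iii) $\Rightarrow$ (i). Let $g$ be the extension to $P$. Choose a manifold neighbourhood $N$ that is attracted to $K$ by $g$ and such that $P-\inte N$ is $\partial P\times I$ with $r$ one-handles attached. The same description holds for every $P-\inte g^j(N)$. So the manifolds $\Sph^3-\inte g^j(N)$ are obtained from $\Sph^3-\inte P$ by attaching $r$ one-handles. They belong to finitely many homeomorphism types, and Lemma \ref{lem:exhaust} applies.

(i) or (ii) $\Rightarrow$ (iii). Put $A=\Sph^3$ in case (i) and $A=P$ in case (ii). In both cases $h(A-K)<\infty$. For (ii) this follows from Lemma \ref{lem:exhaust}, because $P-K$ is exhausted by the iterates of $P-\inte N$ for a small trap $N$. It is therefore enough to prove the following statement, which we do by induction on $c(\partial N)$:
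\begin{quote}
If $(N,f)$ is a trap for $K$ contained in $\inte A$, and $h(A-K)<\infty$, then (iii) holds.
\end{quote}
Carry out the construction of Section \ref{sec:orbit}. If $J=\emptyset$, then $N_0-K$ is a product $\partial N_0\times[0,\infty)$ with second coordinate $\theta$. So $K$ spans $P:=N_0$. Composing $f$ with a homeomorphism $N_1\to N_0$ that stretches a collar gives the required extension. Assume from now on that $J\neq\emptyset$.
\smallskip

{\it Step 1. Enlarging the domain.} By Propositions \ref{prop:persist} and \ref{prop:self} there is a persistent $X\subseteq M_n$, with $X\cap\partial M_n=\Sigma_n$, such that $X\leq W^kX$ for some $k\geq1$. Then $X\cap N_n=\Sigma_n$, and $N':=N_n\cup X$ is a compact $3$--manifold in $\inte A$.

The manifold $W^kX$ is $X\cup W_{[n,n+k]}$. It lies in $N'$ and meets $N_{n+k}$ exactly in $\Sigma_{n+k}$. The embedding of $X$ in $W^kX$ coincides with $f^k$ on $\Sigma_n$. Together with $f^k|_{N_n}$ it defines an embedding
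\[
f':N'\longrightarrow V:=\inte N'.
\]
Since $\Sigma_n$ compresses in $X$, each $\Sigma_{n+ik}=(f')^i(\Sigma_n)$ with $i\geq1$ compresses in $V-K$.
\smallskip

{\it Step 2. A simpler trap.} Replace $N$ with a forward image contained in $\inte N_n$. This does not change $c(\partial N)$. The surface $\partial N$ is compressible in $V-K$. Otherwise $N-K$ would be $\pi_1$--injective in $V-K$. But for large $i$ it contains $\Sigma_{n+ik}$, which is incompressible in $Y\supseteq N-K$ and compressible in $V-K$.

Let $N^+\subseteq N$ and $N''\subseteq V$ be given by Lemma \ref{lem:handles}(ii). Choose $i\geq1$ so that $f^s(N^+)\subseteq\inte N^+$ for $s:=ik$. The map $(f')^i$ equals $f^s$ on $N^+$. It sends the cores of the $2$--handles of $N''$ to disjoint disks in $V-K$ that meet $f^s(N^+)$ only along their boundaries.

Make these disks transverse to $\partial N''$. The circles of intersection bound disks in $\partial N''$, by incompressibility, and we remove them by innermost disk exchanges. The new disks are disjoint, have the same boundaries and lie in $\inte N''$. Their interiors still miss $f^s(N^+)$, because $\partial N''$ does. Thickening them, we extend $f^s|_{N^+}$ to an embedding
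\[
f'':N''\longrightarrow\inte N''.
\]
Thus $(N'',f'')$ is a trap for a compactum $K''\supseteq K$, and $c(\partial N'')<c(\partial N)$. For every $j\geq0$,
\begin{equation}\label{eq:handles}
(f'')^j(N'')\ \text{is obtained from}\ f^{sj}(N^+)\ \text{by attaching $2$--handles.}
\end{equation}

{\it Step 3. We have $h(A-K'')\leq h(A-K)$.} By \eqref{eq:handles}, the manifold $U_j:=A-\inte f^{sj}(N^+)$ is obtained from $U_j'':=A-\inte(f'')^j(N'')$ by attaching $1$--handles. A closed incompressible surface in $A-K''$ is incompressible in $U''_j$ for all large $j$. It is therefore incompressible in these $U_j$, and hence in $A-K$.

Suppose that two such surfaces cobound a product in $A-K$. For large $j$ the product misses $f^{sj}(N^+)$. Each $1$--handle is connected, meets $f^{sj}(N^+)$ and misses both surfaces, so it misses the product. Hence the two surfaces are already parallel in $A-K''$.
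\smallskip

{\it Step 4. Conclusion.} By the induction hypothesis, an iterate of $f''$ extends to a manifold $P$ spanned by $K''$. Near $K$ this extension is an iterate of $f$. It remains to see that $K$ spans $P$.

Let $O$ be a neighbourhood of $K$. Choose $j$ with $f^{sj}(N^+)\subseteq O$ and $(f'')^j(N'')\subseteq\inte P$. Then choose a manifold neighbourhood $N^*\subseteq\inte(f'')^j(N'')$ of $K''$ from which $P$ is obtained by attaching $2$--handles and a collar. By \eqref{eq:handles} and Lemma \ref{lem:handles}(i), after an isotopy supported in $\inte P-K$ the manifold $N^*$ is obtained by attaching $2$--handles to a manifold neighbourhood of $K$ contained in $O$. Hence $K$ spans $P$.
\end{proof}

\section{Applications}\label{sec:applications}

We now pass from $P$ to the whole space. There is no difference here between $\Sph^3$ and $\R^3$. Indeed, an attractor $K\subseteq\R^3$ for a homeomorphism of $\Sph^3$ has finitely many complementary components, since its complement is exhausted by copies of one compact manifold. An iterate preserves the component containing $\infty$, and it can be modified away from $K$ so as to fix $\infty$.

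Denote by $b(K)$ the rank of $H^1(\Sph^3-K)$. By Alexander duality this group is $\operatorname{Hom}(\check H^1(K),\Z)$.

\begin{proposition}\label{prop:genus}
Let $P$ be as in Theorem \ref{thm:main}(iii). The restriction $H^1(P)\to\check H^1(K)$ is injective, and the sum of the genera of the components of $\partial P$ is at most $b(K)$.
\end{proposition}
\begin{proof}
Injectivity holds because $K$ spans $P$ and \v Cech cohomology is continuous. For a submanifold of $\Sph^3$, the sum of the genera of the boundary components is the rank of $H^1$. So we must bound the rank of $H^1(P)$.

Let $g$ be the extension to $P$. After passing to an iterate, it has a trap $N$ for $K$. Let $\psi$ be the automorphism that $g$ induces on the torsion free group $\Lambda:=\check H^1(K)$, and let $\Lambda_0\subseteq\Lambda$ be the image of $H^1(N)$. Then $\psi(\Lambda_0)\subseteq\Lambda_0$ and $\Lambda=\bigcup_{j\geq0}\psi^{-j}(\Lambda_0)$. In particular $\Lambda_0$ is a lattice in $\Lambda\otimes\Q$.

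Write the characteristic polynomial of $\psi$, which is monic and integral, as $p_1p_2$, where $p_1$ collects the irreducible factors with constant term $\pm1$. Since $g$ induces an automorphism of $H^1(P)$, this group lies in $\ker p_1(\psi)$. So its rank is at most $\deg p_1$.

Let $\pi$ be the projection of $\Lambda\otimes\Q$ onto $\ker p_1(\psi)$ along $\ker p_2(\psi)$. The map $\psi$ sends the lattice $\pi(\Lambda_0)$ into itself with determinant $\pm1$, hence onto itself. Therefore $\pi(\Lambda)=\pi(\Lambda_0)$ is free of rank $\deg p_1$, and $\deg p_1\leq b(K)$.
\end{proof}

\begin{theorem}\label{thm:bzero}
Let $K\subseteq\R^3$ be a compactum with $H^1(\Sph^3-K)=0$. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is an attractor for a homeomorphism of $\R^3$.
\item[(ii)] $K$ is a local attractor with finite Haken number.
\item[(iii)] $K$ is a local attractor with Haken number zero.
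\end{itemize}
When they hold, every local attracting dynamics on $K$ has an iterate that extends to $\R^3$. If moreover $K$ is connected, it has arbitrarily small manifold neighbourhoods whose exteriors in $\Sph^3$ are disjoint unions of handlebodies.
\end{theorem}
\begin{proof}
Condition (ii) follows trivially from (iii), and it follows from (i) by Theorem \ref{thm:main}.

Assume (ii). Given any local attracting dynamics, let $g:P\to P$ be provided by Theorem \ref{thm:main}(iii). By Proposition \ref{prop:genus}, $\partial P$ consists of spheres. So an iterate of $g|_{\partial P}$ is isotopic to the identity, and the corresponding iterate of $g$ extends to $\Sph^3$. This gives (i).

The components of $\Sph^3-\inte P$ are simply connected. If $K$ is connected we may take $P$ connected, and then they are balls. Since $K$ spans $P$, it has arbitrarily small neighbourhoods whose exteriors are obtained from these components by attaching $1$--handles. Such exteriors have free fundamental groups. This gives (iii) and the last assertion.
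\end{proof}

\begin{example}
(1) The group $\check H^1$ of a solenoid is a noncyclic subgroup of $\Q$, so it has no nonzero homomorphism to $\Z$. Theorem \ref{thm:bzero} therefore applies to every embedding of a solenoid in $\R^3$. In particular, the complement of an attracting solenoid is an increasing union of handlebodies. For toroidal embeddings this last statement is in \cite{BS1}.

(2) The theorem also applies whenever $\check H^1(K)=0$. Thus the complement of an attracting arc or ball has a locally free fundamental group. In the other direction, a local attractor with simply connected complement is always an attractor for a homeomorphism of $\R^3$.
\end{example}

For toroidal sets no cohomological assumption is needed.

\begin{theorem}\label{thm:toroidal}
A toroidal set $K$ is an attractor for a homeomorphism of $\R^3$ if and only if it is a local attractor with finite Haken number. If $\check H^1(K)\neq0$, this happens if and only if it is a local attractor with finite genus.
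\end{theorem}
\begin{proof}
Both conditions are necessary, by Theorem \ref{thm:main} and Example \ref{ex:genus}(2).

Let $K$ be a local attractor with finite Haken number, and take $g:P\to P$ as in Theorem \ref{thm:main}(iii). If $\partial P$ consists of spheres we conclude as in Theorem \ref{thm:bzero}. Otherwise $H^1(P)\to\check H^1(K)$ is nonzero, so no ball in $P$ contains $K$.

Replacing $g$ with an iterate, choose a trap $T\subseteq\inte P$ that is a solid torus. Compressing $\partial g^j(T)$ in $P-K$, on either side, would produce a ball in $P$ containing $K$. So these tori are incompressible in $P-K$. Since $h(P-K)<\infty$ by Lemma \ref{lem:exhaust}, two of them are parallel. Iterating the product region between them shows that $T-K$ is homeomorphic to $\partial T\times[0,\infty)$. A compactum with such a neighbourhood is an attractor for a flow \cite[Section 2.1]{BS3}, and hence for a homeomorphism.

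Finally, let $K$ be a local attractor with finite genus and $\check H^1(K)\neq0$. If the genus is zero, so is the Haken number, and the first part applies. A toroidal set with finite positive genus and $\check H^1\neq0$ is an attractor by \cite[Theorem 3.2]{BS3}.
\end{proof}

For an arbitrary continuum, the remaining obstruction can be read off from any pair $(P,g)$ given by Theorem \ref{thm:main}(iii).

\begin{theorem}\label{thm:boundary}
Let a continuum $K$ with finite Haken number be a local attractor for $f$. Let $g:P\to P$ be as in Theorem \ref{thm:main}(iii), with $P$ connected.
\begin{itemize}
\item[(i)] An iterate of $f$ extends to $\Sph^3$ if and only if an iterate of $g|_{\partial P}$ is the restriction of a homeomorphism of $\Sph^3-\inte P$.
\item[(ii)] Suppose that $b(K)\leq1$, as is the case for a knot. Then an iterate of $f$ extends to $\Sph^3$ if and only if an iterate of $f$ preserves the linking numbers of all pairs of disjoint curves near $K$.
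\end{itemize}
\end{theorem}
\begin{proof}
(i) Sufficiency is clear. Conversely, suppose that a homeomorphism $G$ of $\Sph^3$ agrees with $g^m$ near $K$. The embedding $G^{-1}g^m:P\to\Sph^3$ is the identity on a connected manifold neighbourhood $N$ of $K$ from which $P$ is obtained by attaching $2$--handles and a collar. The cores of the handles and their images are two systems of disks with the same boundaries in $\Sph^3-\inte N$. This manifold is irreducible, so the two systems are isotopic relative to their boundaries. By the uniqueness of regular neighbourhoods and collars, $G^{-1}g^m$ is ambient isotopic to the inclusion of $P$. Hence $g^m$ is the restriction of a homeomorphism of $\Sph^3$.

(ii) Necessity is clear. For sufficiency, extend $g$ over the balls bounded by the spheres of $\partial P$. By Proposition \ref{prop:genus}, either we are done or $\partial P$ is now a single torus. Choose a basis $\mu,\lambda$ of $H_1(\partial P)$ such that $\mu$ bounds in $P$ and $\lambda$ bounds outside $P$. After passing to an iterate, $g_*\mu=\mu$ and $g_*\lambda=\lambda+n\mu$ for some integer $n$.

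Since $K$ spans $P$, there are disjoint simple closed curves $x,y$ arbitrarily near $K$, both homologous to $\lambda$ in $P$. Orient $\mu$ so that $\lk(x,\mu)=1$, and put $m:=\lk(x,y)$. Then $y$ is homologous to $\lambda+m\mu$ in $P-x$. So $g(y)$ is homologous to $\lambda+(m+n)\mu$ in $P-g(x)$, and $\lk(g(x),g(y))=m+n$. If an iterate of $f$ preserves linking numbers, then $n=0$. In that case $g|_{\partial P}$ is isotopic to the identity, and $g$ extends to $\Sph^3$.
\end{proof}

\section{An unknotted local attractor that is not an attractor}\label{sec:example}

The obstruction in Theorem \ref{thm:boundary} concerns a given dynamics. One might hope to avoid it by changing the dynamics, as happened for toroidal sets. We show that this is not always possible, so that Theorem \ref{thm:bzero} already fails for $b(K)=1$.

\begin{theorem}\label{thm:example}
There is a continuum $K\subseteq\R^3$ with $\check H^1(K)=\Z$ and Haken number zero that is a local attractor but is not an attractor for any homeomorphism of $\R^3$.
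\end{theorem}

We use two known results. The first is Kawauchi's theorem on almost identical imitations \cite{Ka}, in the following special case. Let $a,b$ be disjoint proper arcs in a thickened torus $M$. There are disjoint proper arcs $a^*,b^*$ and a map $q:(M,a^*\cup b^*)\to(M,a\cup b)$, equal to the identity on $\partial M$, such that:
\begin{itemize}
\item The exterior of $a^*\cup b^*$ is hyperbolic with totally geodesic boundary.
\item $q$ restricts to a homeomorphism between tubular neighbourhoods of the arcs and to a homology equivalence between their exteriors.
\item The pairs $(M,a^*)$ and $(M,b^*)$ are homeomorphic, relative to $\partial M$, to $(M,a)$ and $(M,b)$ respectively.
\end{itemize}
The second is Thurston's compactness theorem \cite{Th}. For a compact hyperbolic $3$--manifold with totally geodesic boundary, the discrete faithful representations of its group in $\mathrm{PSL}_2(\mathbb C)$ form a compact set modulo conjugation.

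\begin{proof}
Let $P_1\subseteq P_0\subseteq P$ be concentric unknotted solid tori in $\R^3$, each in the interior of the next, and let $M:=P_0-\inte P_1$. Choose small boundary parallel arcs $a$ and $b$ in $M$, with ends on $\partial P_0$ and $\partial P_1$ respectively, and apply Kawauchi's theorem. Let $N$ be $P_0$ with a tube around $a^*$ removed, and let $N'$ be $P_1$ with a tube around $b^*$ added. Then $W:=N-\inte N'$ is hyperbolic with totally geodesic boundary.

Each of $N$ and $N'$ is carried, by a homeomorphism of $P$ fixing $\partial P$, onto a concentric solid torus with a trivial handle attached. This standard handlebody is preserved by a full twist of $P$ along a meridional disk. So there is a homeomorphism $g$ of $P$ with $g(N)=N'$ that agrees with such a twist on $\partial P$. Denote by $w$ the winding number in $P$. For the appropriate sense of the twist,
\begin{equation}\label{eq:lk}
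\lk(g(x),g(y))=\lk(x,y)+w(x)w(y)
\end{equation}
for all disjoint cycles $x,y$ in $P$.

Set $N_j:=g^j(N)$ and $K:=\bigcap_jN_j$. This continuum is a local attractor. Each $P-\inte N_j$ is $\partial P\times I$ with a $1$--handle attached, so each $\Sph^3-\inte N_j$ is a handlebody. Hence the Haken number of $K$ is zero.

Comparing with the arcs $a$ and $b$ by means of $q$, we see that the kernel of $H_1(N')\to H_1(N)$ is $\ker w$. So the image of $H_1(N_{j+1})$ in $H_1(N_j)$ is generated by a class $\kappa_j$ with $w(\kappa_j)=1$. It follows that $\check H^1(K)=\Z$, and that $\omega(x):=\lk(x,\kappa_j)$, for large $j$, defines an isomorphism $H_1(\Sph^3-K)\to\Z$. By \eqref{eq:lk},
\begin{equation}\label{eq:omega}
\omega(g^k(x))=\omega(x)+k\,w(x)
\end{equation}
for every cycle $x$ in $P-K$ and every $k\in\Z$.

Let $Y:=\bigcup_{j\in\Z}g^j(W)\subseteq P-K$. The manifold $W$ has incompressible boundary and contains no essential annuli or tori. So $Q:=Y/g$ is a closed Haken manifold whose group contains no $\Z^2$. Therefore $Q$ is hyperbolic.

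Suppose that $K$ is an attractor for a homeomorphism $G$ of $\Sph^3$, with basin of attraction $B$. By compressing, find a manifold neighbourhood $T\subseteq B$ of $K$ whose boundary is incompressible in $B-K$. Replacing $G$ with an iterate and $T$ with a forward image, we may assume that $G(T)\subseteq T\subseteq N_m\subseteq B$ for some $m$. For $i\geq0$, the set $G^i(T)-K$ is $\pi_1$--injective in $B-K$, hence in $N_m-K$, and hence in $Y$.

Choose $j$ with $N_j\subseteq T$ and put $W':=g^j(W)$. It is $\pi_1$--injective in $Y$, and so in $T-K$. Thus all the maps $G^i|_{W'}:W'\to Y$ with $i\geq0$ are $\pi_1$--injective.

Projecting to $Q$ gives monomorphisms $\pi_1(W')\to\pi_1(Q)\subseteq\mathrm{PSL}_2(\mathbb C)$. By Thurston's theorem, for each of them there is a point of $\mathbb H^3$ that is moved a uniformly bounded distance by the images of a fixed finite generating set. Conjugating in $\pi_1(Q)$ places this point in a compact fundamental domain. So the monomorphisms fall into finitely many conjugacy classes.

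As $Q$ is aspherical, there are an index $i_0$ and infinitely many $i$ such that $G^i|_{W'}$ is homotopic in $Y$ to $g^{k_i}G^{i_0}|_{W'}$ for some $k_i\in\Z$. The $k_i$ are unbounded. Otherwise a fixed essential loop would be homotopic in $Y$ to loops arbitrarily near $K$, and this would produce an essential singular annulus across a copy of $W$.

The handlebody $G^{i_0}(N_j)$ is a neighbourhood of $K$ in $P$, so it contains a cycle with $w=1$. That cycle is homologous in the handlebody to one on its boundary. Hence there is a cycle $x\subseteq\partial N_j\subseteq W'$ with $w(G^{i_0}(x))=1$. By \eqref{eq:omega},
\[
\omega(G^i(x))=\omega(G^{i_0}(x))+k_i
\]
for the infinitely many $i$ above, and the right hand side is unbounded. However, $G$ induces an automorphism of $H_1(\Sph^3-K)=\Z$, so $|\omega(G^i(x))|=|\omega(x)|$ for all $i$. This contradiction completes the proof.
\end{proof}

\end{document}
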